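\documentclass[aps,prl,amsmath,amssymb,twocolumn]{revtex4-1}
\usepackage{titlesec}
\titleformat{\section}[runin]{\normalfont\bfseries}{\quad\thesection.}{0.5em}{}[.]
\titlespacing*{\section}{0pt}{0.2\baselineskip}{\baselineskip}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Self-bound quark matter is not strange in a general class of chiral models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiral models tend to favor quark matter made of $u$, $d$ quarks ($ud$QM) over strange quark matter (SQM). So far this has been found numerically, by extrapolating particular potentials far from the vacuum. We prove it for an arbitrary single-trace potential, with the flavors coupled by the 't~Hooft determinant and a double-trace quartic. In the bulk and without electromagnetism, one inequality among meson masses excludes strangeness from the self-bound ground state for general single-flavor quark dynamics. The inequality is sharp and the observed masses satisfy it. For a quark Fermi gas we then include charge neutrality, Coulomb and surface energies, and vector repulsion. Every strangelet that is stable against neutron emission, whatever its size and shape, is heavier than a $ud$QM configuration with the same baryon and charge distributions. Within these models the meson spectrum thus decides between $ud$QM and SQM. We show that it cannot decide between $ud$QM and nuclei unless the shape of the potential is assumed.
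\end{abstract}
\maketitle

\section{Introduction}

The ground state of baryonic matter is not known from first principles. Bodmer and Witten suggested that it is quark matter containing strange quarks~\cite{Bodmer,Witten}, and in the bag model the third Fermi sea does give SQM a lower energy per baryon $\varepsilon$ than $ud$QM~\cite{FJ}. Dynamical quark masses can reverse this ordering. Buballa and Oertel found no strangeness at the energy minimum of the Nambu--Jona-Lasinio (NJL) model, unless the strange current mass was made small or the flavor mixing large~\cite{BO}. The reason, that the strange condensate survives the melting of the light ones, is emphasized in Refs.~\cite{Buballa,KF}.

Holdom, Ren and Zhang (HRZ) fitted a quartic meson potential to the scalar and pseudoscalar nonets~\cite{HRZ}. In a parameter scan they found that bulk $ud$QM generally lies below both SQM and ${}^{56}$Fe. They also computed spherical $ud$QM droplets and found them stable only for baryon number $A\gtrsim300$.

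Later studies have not agreed on the flavor content. Stable SQM has been obtained in a chiral mean-field model~\cite{CMF}, and in an NJL model with strong pairing and an adjusted vacuum pressure~\cite{YG}. With density-dependent masses the SQM window can be either open or closed~\cite{TLG}. Bounds on the QCD vacuum energy disfavor both forms of stable matter, but they assume that the relevant condensates melt completely~\cite{BC}. There is also an earlier finding that a confining wall favors strangelets for $A\lesssim2\times10^3$, even when the bulk is nonstrange~\cite{YHT}.

A difficulty with the chiral model results is that meson masses probe the potential only near the vacuum, while SQM would live far from it. In this letter we remove that extrapolation from the comparison of $ud$QM with SQM. The unknown part of the potential is the same function for every flavor. It therefore cancels when the strange sector of matter is exchanged with a light sector of the vacuum, and what remains is fixed by the spectrum. This gives a sharp criterion in the bulk, and a local version of it applies to droplets of any size and shape. We work in the mean-field approximation with real flavor-diagonal fields and without pairing, as HRZ did. Within that setting the results are exact inequalities.

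\section{The meson model}

We take $\mathcal L=\Tr(\partial_\mu\Phi^\dagger\partial^\mu\Phi)-V$ with
\begin{equation}
\begin{aligned}
V={}&\Tr\,\mathcal U(\Phi^\dagger\Phi)+\lambda_1(\Tr\Phi^\dagger\Phi)^2\\
&-k\operatorname{Re}\det\Phi-\operatorname{Re}\Tr(\hat h\Phi).
\end{aligned}
\label{model}
\end{equation}
Here $\hat h=\mathrm{diag}(h,h,h_s)$, $h_s>h$ and $k\ge0$. The smooth function $\mathcal U$ is arbitrary, so single-trace operators of all dimensions are included. These are the chirally invariant terms that lead at large $N_C$. For $\Phi=\mathrm{diag}(x_u,x_d,x_s)$ with $x_f\ge0$,
\begin{equation}
V=\sum_f[U(x_f)-h_fx_f]-kx_ux_dx_s+\lambda_1\Big(\sum_fx_f^2\Big)^2,
\label{Vdiag}
\end{equation}
where $U(x)=\mathcal U(x^2)$.

We assume only that the vacuum $(v,v,w)$ is the global minimum, and we set $V=0$ there, so that $V\ge0$. The decay constants give $v=f_\pi/2=46$~MeV and $w=f_K-v=64$~MeV. In matter $x_u$ and $x_d$ vary independently over $[0,v]$, while $x_s\ge0$ is unrestricted. We often write $(x_u,x_d,x_s)=(a,b,z)$ and $y=z/v$. The minimum and maximum of two numbers are denoted by $\wedge$ and $\vee$, and $[t]_+=t\vee0$.

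The pseudoscalar masses follow by expanding along $e^{i\theta}\langle\Phi\rangle e^{i\theta}$ with $\theta$ Hermitian. The first line of (\ref{model}) is constant along these directions, so the usual relations~\cite{LRS} hold for every $\mathcal U$:
\begin{equation}
\begin{gathered}
h=f_\pi m_\pi^2,\qquad h+h_s=2f_Km_K^2,\\
\mathbb M^2_{nn}=m_\pi^2+kw,\qquad
\mathbb M^2_{ss}=\frac{h_s+kv^2}{2w},
\end{gathered}
\label{masses}
\end{equation}
and $\mathbb M^2_{ns}=kv/\sqrt2$. Here $\mathbb M^2$ is the $\eta$--$\eta'$ mass matrix in the nonstrange--strange basis. We use $m_\pi$, $m_K$, $m_\eta$, $m_{\eta'}=138$, $496$, $548$, $958$~MeV. The trace of $\mathbb M^2$ gives $k=9808$~MeV, and its eigenvalues then give $536$ and $965$~MeV for the separate $\eta$ and $\eta'$ masses.

In the scalar sector, the nonstrange isoscalar entry of the mass matrix exceeds $m_{a_0}^2$ by $\partial^2V/\partial x_u\partial x_d=8\lambda_1v^2-kw$. A diagonal entry is at least the lowest eigenvalue, so
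\begin{equation}
8\lambda_1v^2\ge m_\sigma^2-m_{a_0}^2+kw .
\label{lam}
\end{equation}
For $m_{a_0}=980$~MeV and $m_\sigma\ge400$~MeV this gives $\lambda_1\ge-10.3$.

Two combinations of parameters control everything below. With $\lambda_-=[-\lambda_1]_+$ they are
\begin{equation}
H=(h_s-h)v,\quad
K=\tfrac12kv^2w+2\lambda_-v^2(v^2+w^2).
\end{equation}
$H$ measures flavor breaking and $K$ measures flavor mixing. In units of $10^9\,\mathrm{MeV}^4$ the spectrum gives
\begin{equation}
H=2.33,\qquad K=0.664+0.0263\,\lambda_-<0.94 .
\label{HK}
\end{equation}

These two numbers bound the cost of melting the strange condensate, whatever has happened to the light ones. \emph{For every $U$ and all $a,b,z\in[0,v]$,}
\begin{equation}
V(a,b,z)-V(a,b\wedge z,v)\ge H(1-y)-K(1-y^2).
\label{melt}
\end{equation}
To see this, first let $b\le z$ and put $D=v^2-z^2$. The function $U$ cancels in the combination
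\begin{equation}
\begin{aligned}
&V(a,b,z)-V(a,b,v)-\tfrac12\left[V(z,z,w)-V(v,v,w)\right]\\
&\quad=(h_s-h+kab)(v-z)-\tfrac12kwD\\
&\qquad+\lambda_1D\left[2(v^2+w^2-a^2-b^2)-D\right].
\end{aligned}
\end{equation}
The last bracket lies between $2w^2-3v^2>0$ and $2(v^2+w^2)$. Since $V(z,z,w)\ge V(v,v,w)$, we obtain (\ref{melt}). If instead $b>z$, we use
\begin{equation}
V(a,b,z)-V(a,z,b)=(h_s-h)(b-z)
\label{swap}
\end{equation}
and apply the first case to $(a,z,b)$. The sum is at least $H(1-y)-K(1-b^2/v^2)$, which exceeds or equals the right side of (\ref{melt}).

\section{Quark matter in the bulk limit}

We first consider the strong interaction alone, with no constraint on the charge. Let $n_f$ be the quark densities and $n=\sum_fn_f$. The energy density is
\begin{equation}
\rho=V+\sum_fe_f(x_f,n_f)+\tfrac12G_0n^2,\qquad G_0\ge0 .
\label{rho}
\end{equation}
We take $e_u=e_d=e$ and $e_s\ge e$, all vanishing at zero density. The function $e$ can contain any interaction that acts within one flavor. We require only
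\begin{equation}
e(x,n_f)\ge M_vn_f\quad\text{for }x\ge v,
\label{ehyp}
\end{equation}
where $M_v$ is the light constituent mass in the vacuum. In words, quarks gain no binding unless their condensate is reduced. Matter is self-bound if the infimum $\varepsilon_0$ of $\varepsilon=3\rho/n$ is finite and below $3M_v$.

Our bulk result is the following. \emph{If matter is self-bound and $H>2K$, every state with $\varepsilon=\varepsilon_0$ has $n_s=0$ and $x_s\ge v$.}

By (\ref{masses}), the condition $H>2K$ is equivalent to
\begin{equation}
\mathbb M^2_{nn}+3m_\pi^2+4\lambda_-(v^2+w^2)<4\frac{f_K}{f_\pi}m_K^2 .
\label{crit}
\end{equation}
It holds by (\ref{HK}). For $\lambda_1\ge0$ no fit of $k$ is needed, because $\mathbb M^2_{nn}\le m_{\eta'}^2$ for any mixing angle. It then suffices that
\begin{equation}
m_{\eta'}^2+3m_\pi^2<4\frac{f_K}{f_\pi}m_K^2,
\end{equation}
and the two sides are $(987~\mathrm{MeV})^2$ and $(1085~\mathrm{MeV})^2$.

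For the proof let $\Omega=\rho-\varepsilon_0n/3$. It is nonnegative in every state and vanishes in a ground state. If $z\ge v$, we remove the strange quarks at fixed fields. The remaining state has $\Omega\ge0$, so (\ref{ehyp}) gives
\begin{equation}
\Omega\ge(M_v-\varepsilon_0/3)\,n_s .
\label{gap1}
\end{equation}

If $z<v$, we take a unit volume of the matter and a unit volume of vacuum. We exchange the strange sector of the first with the down sector of the second, fields and quarks together. The two new states are
\begin{equation}
\begin{aligned}
S_1&:\quad x=(a,b,v),\quad \text{densities }(n_u,n_d,0),\\
S_2&:\quad x=(v,z,w),\quad \text{densities }(0,n_s,0).
\end{aligned}
\end{equation}
The functions $U$ and $e$ cancel, and we are left with
\begin{equation}
\begin{aligned}
\Omega={}&\Omega(S_1)+\Omega(S_2)+(e_s-e)(z,n_s)\\
&+G_0n_s(n_u+n_d)\\
&+(v-z)\big[h_s-h-k(vw-ab)\\
&\qquad+2\lambda_1(v+z)(v^2+w^2-a^2-b^2)\big].
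\end{aligned}
\end{equation}
The terms on the first two lines are nonnegative, and the square bracket is at least $(H-2K)/v$. Hence
\begin{equation}
\Omega\ge(H-2K)(1-y)>0 .
\label{gap2}
\end{equation}
Equations (\ref{gap1}) and (\ref{gap2}) prove the result.

The criterion cannot be weakened. \emph{Let $\lambda_1=G_0=0$, and let $V$ grow without bound at large fields and vanish only in the vacuum. If $H<2K$, there is a function $e=e_s$ obeying (\ref{ehyp}) for which matter is self-bound and every ground state is strange.}

To construct it, note that for all $z\ge0$
\begin{equation}
\begin{aligned}
V(0,0,z)-V(0,0,v)={}&V(v,z,w)\\
&+(H-2K)(1-y).
\end{aligned}
\end{equation}
The right side is nonnegative for $z\ge v$. It is negative for $z$ just below $v$, where $V(v,z,w)$ is of second order in $v-z$. By continuity there is a small $\eta>0$ such that, for every $a\le\eta$, all minima of $z\mapsto V(a,a,z)$ lie below $v-\eta$.

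Now fix $0<\mu_0<M_v$ and $\chi>0$. Take $e=(\mu_0-\xi(x))n_f+n_f^2/2\chi$, with $\xi$ continuous and equal to $\mu_0-M_v$ for $x\ge v$. Minimizing $\rho-\mu_0n$ over the densities gives $n_f=\chi[\xi(x_f)]_+$ and
\begin{equation}
W=V-\sum_fP(x_f),\qquad P=\tfrac12\chi[\xi]_+^2 .
\end{equation}
Choose $P$ positive exactly on $[0,v-\eta)$, and so small that $W>0$ away from the vacuum. Then raise $P$ on $[0,\eta)$ until $W$ first acquires another zero. At that stage $\varepsilon_0=3\mu_0$, the new zeros are the ground states, and each has some field below $\eta$.

At such a zero (\ref{swap}) forces $z\ge a,b$. The identity
\begin{equation}
W(a,a,z)+W(b,b,z)=2W(a,b,z)-kz(a-b)^2
\label{sym}
\end{equation}
then forces $a=b$, so that $a=b<\eta$. Since $P$ vanishes for $z\ge v-\eta$, subtracting it keeps the minima in $z$ below $v-\eta$. There $n_s>0$, as claimed.

The mean-field NJL model is also of the form (\ref{Vdiag}), (\ref{rho}), with $x_f=-\langle\bar q_fq_f\rangle$, $h_f$ the current masses, $\lambda_1=0$ and $k=2K_{\rm NJL}$. At fixed condensate and density, the kinetic energy of a flavor is the maximum over $M$ of $Mx$ plus the sea and valence energies at mass $M$. Inserting the maximizer $M(x)$ of the zero-density problem, which increases with $x$, gives (\ref{ehyp}). The criterion becomes
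\begin{equation}
m_s-m_u>2K_{\rm NJL}\langle\bar uu\rangle\langle\bar ss\rangle .
\end{equation}
Thus the anomaly must contribute less than $m_s-m_u$ to the light constituent mass.

For the standard parameters of Ref.~\cite{BO} the two sides are $135$ and $76$~MeV. Those authors found strangeness in neutral matter after lowering their coupling $G\Lambda^2$ from $1.835$ to $1.5$ at fixed light constituent mass. By their gap equation this raises the right side to $128$~MeV. Their numerical onset is therefore just short of our threshold, as expected if neutrality mildly favors strange quarks.

\section{Quark matter at any baryon number}

The exchange above separates charge, so a different argument is needed once electromagnetism is included. We now use the quark gas of HRZ, with vector repulsion added:
\begin{equation}
e_f=\frac3{\pi^2}\int_0^{p_f}\!dp\,p^2\sqrt{p^2+M_f^2}+\tfrac12G_1n_f^2 .
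\end{equation}
Here $n_f=p_f^3/\pi^2$, $G_1\ge0$ and $M_f=2gx_f+m_f$. The current masses are $m_u=m_d=3.4$~MeV and $m_s=94$~MeV, and $M_v=2gv+m_u$.

A droplet is any configuration of finite baryon number and finite energy
\begin{equation}
E=\int d^3r\Big[\sum_f(\nabla x_f)^2+\rho+\tfrac12q\phi\Big],
\end{equation}
with fields that tend to the vacuum at infinity. The charge density is $q=\sum_fQ_fn_f$, and $-\nabla^2\phi=4\pi\alpha q$ with $\phi$ vanishing at infinity. No symmetry or profile is assumed.

A droplet is in chemical equilibrium if its densities minimize $E$ for the given fields, $A$ and charge $Z$. This is true in particular of any ground state. There are then constants $\mu_u$ and $\mu_d=\mu_s$ such that
\begin{equation}
\sqrt{p_f^2+M_f^2}+G_1n_f+G_0n+Q_f\phi\ge\mu_f ,
\label{EL}
\end{equation}
with equality where $n_f>0$. The combination $\mu_B=\mu_u+2\mu_d$ is the energy released on removing the quarks of a neutron. Stability against neutron emission therefore requires $\mu_B\le940$~MeV.

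Choose a number $\bar\mu$ with $M_v<\bar\mu\le2gv+m_s$. We impose two conditions. The first is that for $a,b\in[0,v]$ and $z\in[0,v)$
\begin{equation}
V(a,b,z)-V(a,b\wedge z,v)>\gamma\,[\bar\mu^2-M_s^2]_+^2 ,
\label{condA}
\end{equation}
where $M_s=2gz+m_s$ and $\gamma=3(2^{1/3}-1)/2\pi^2=0.03950$. The second is that, with $p_0=[\mu_B-2\bar\mu]_+$,
\begin{equation}
\sqrt{2^{2/3}p_0^2+M_v^2}+(2G_1+3G_0)\frac{p_0^3}{\pi^2}\le\bar\mu .
\label{condB}
\end{equation}

\emph{Let $V$ be any potential obeying (\ref{condA}). If a droplet in chemical equilibrium obeys (\ref{condB}) and contains strange quarks, there is a nonstrange configuration with the same baryon and charge densities at every point and with strictly lower energy. The same holds for homogeneous neutral matter.}

The proof has three steps. The first is to show that the local chemical potential $\mu(\mathbf r)=\mu_d+\phi/3$ never exceeds $\bar\mu$. Suppose that $\mu>\bar\mu$ at a point where $n_u>0$ and $q\ge0$. The $u$ equality in (\ref{EL}) gives $p_u\le\mu_B-2\mu<p_0$. Since $q\ge0$, we have $n_d\le2n_u$ and $n\le3n_u$. We also have $M_d\le M_v$. The $d$ inequality in (\ref{EL}) then bounds $\mu$ by the left side of (\ref{condB}), which is a contradiction. This settles homogeneous neutral matter, where $\phi=0$ and the quarks have $q\ge0$ with or without electrons.

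For a droplet we have shown that $q\le0$ wherever $\mu>\bar\mu$. Outside a set of finite volume $n$ and $\phi$ are arbitrarily small, so (\ref{EL}) gives
\begin{equation}
\mu_u,\ \mu_d\le M_v<\bar\mu .
\label{far}
\end{equation}
Thus $\psi=[\mu-\bar\mu]_+$ vanishes outside a set of finite volume, and Poisson's equation gives
\begin{equation}
\int d^3r\,(\nabla\psi)^2=\frac{4\pi\alpha}3\int d^3r\,q\,\psi\le0 .
\end{equation}
Hence $\psi=0$. This is the maximum principle familiar from Thomas--Fermi theory~\cite{LS}.

The second step is to bound the energy that the third Fermi sea saves. At a given point let $\ell$ be the lighter of the flavors $d$, $s$, and let $j$ be the heavier. Move all $j$ quarks into the $\ell$ sea, and call the increase of $e_d+e_s$ the cost $C$. If $n_j=0$ then $C=0$.

Otherwise (\ref{EL}) shows that both flavors are present, with a common value $\mu'=\mu-G_0n\le\bar\mu$ of $\partial e_f/\partial n_f$, and that $n_\ell\ge n_j$. Write $p(t)=(\pi^2t)^{1/3}$. The function $\sqrt{p^2+M^2}$ has slope at most one, and $p(t)$ is concave. Therefore, for $0\le t\le n_j$,
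\begin{equation}
\begin{aligned}
\partial_ne_\ell(n_\ell+t)-\mu'&\le p(n_j+t)-p(n_j)+G_1t,\\
\mu'-\partial_ne_j(t)&\le p(n_j)-p(t)+G_1(n_j-t).
\end{aligned}
\end{equation}
Adding these and integrating over $t$ gives
\begin{equation}
C\le n_j(\beta p_j+G_1n_j),\qquad\beta=\tfrac32(2^{1/3}-1).
\end{equation}
Let $\bar p^{\,2}=\mu'^2-M_j^2$. Then $G_1n_j=\mu'-(p_j^2+M_j^2)^{1/2}\le\bar p-p_j$, so that $\pi^2C\le p_j^3[\bar p-(1-\beta)p_j]$. Since $\beta>1/4$, this expression increases with $p_j$ up to $p_j=\bar p$. Using $M_j\ge M_s$ we find
\begin{equation}
C\le\frac{\beta}{\pi^2}\,\bar p^{\,4}\le\gamma\,[\bar\mu^2-M_s^2]_+^2 .
\label{cost}
\end{equation}

The third step is to make, at every point, the replacement
\begin{equation}
\begin{aligned}
(x_d,x_s)&\to(x_d\wedge x_s,\ x_s\vee v),\\
(n_d,n_s)&\to(n_d+n_s,\ 0).
\end{aligned}
\label{map}
\end{equation}
It preserves the values of the fields at infinity. It also preserves $n$ and $q$, and with them the Coulomb and $G_0$ energies. Where $x_s\ge v$ we have $M_s\ge\bar\mu\ge\mu$, so $n_s=0$ and nothing changes.

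Where $x_s<v$ the new $x_s$ is constant, and the new $x_d$ has the gradient of one of the old fields. So the gradient energy does not increase. The new $d$ mass is at most $M_d\wedge M_s$, so the quark energy increases by at most (\ref{cost}). By (\ref{condA}) the potential decreases by strictly more. This region contains all the strange quarks, so the total energy strictly decreases. This completes the proof.

\section{Determination of the threshold}

We now verify (\ref{condA}) for the whole class (\ref{model}), using only the spectrum. We take $330\le M_v\le360$~MeV, the range used by HRZ, and choose $\bar\mu=410$~MeV. In this section masses are in MeV and energy densities are in units of $10^9\,\mathrm{MeV}^4$.

By (\ref{melt}) and (\ref{HK}), the left side of (\ref{condA}) is at least $(1-y)(1.38-0.94y)>0$. Since $M_s\ge94+326y$, the right side vanishes if $316-326y\le0$. Otherwise we bound one factor $316-326y$ by $316(1-y)$, and the right side is at most
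\begin{equation}
\begin{aligned}
&10^{-9}\,316\,\gamma\,(1-y)(316-326y)(504+326y)^2\\
&\quad\le(1-y)(1.01+0.27y-0.91y^2-0.43y^3).
\end{aligned}
\end{equation}
Subtracting, dividing by $1-y$ and using $y^3\ge y^2-y/4$ leaves at least $0.37-1.32y+1.34y^2$. This quadratic has no real root, so (\ref{condA}) holds for every $U$.

For $\mu_B\le940$~MeV we have $p_0\le120$~MeV, and the square root in (\ref{condB}) is below $391$~MeV. The condition is then met whenever
\begin{equation}
2G_1+3G_0\le4~\mathrm{fm}^2 .
\label{Grange}
\end{equation}
For comparison, a coupling of $1~\mathrm{fm}^2$ shifts a quark energy by $197$~MeV at a density of $1~\mathrm{fm}^{-3}$.

This is our main conclusion. \emph{For every potential (\ref{model}) with the above meson masses, $330\le M_v\le360$~MeV and repulsion in the range (\ref{Grange}), a ground state that is stable against neutron emission contains no strange quarks, at any $A$ and $Z$.} At the energy minimum of neutral bulk matter $\mu_B=\varepsilon$. So if that minimum is below $930$~MeV, it is $ud$QM.

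Without vector repulsion, (\ref{condB}) reads
\begin{equation}
\mu_B\le2\bar\mu+2^{-1/3}\sqrt{\bar\mu^2-M_v^2}\,.
\end{equation}
The right side is $1013$~MeV for $M_v=330$~MeV and $975$~MeV for $M_v=360$~MeV. In the first case (\ref{far}) already gives $\mu_B\le990$~MeV, so every ground state droplet is nonstrange with no condition on its stability.

The class (\ref{model}) has a heavy $\kappa$ meson. To fit a light one, HRZ included terms nonlinear in the fields that break flavor symmetry. We now show that their two benchmarks also obey (\ref{condA}).

Measure $a$ and $b$ in units of $v$, like $y$. Put $r=m_u/m_s=0.0362$, $R=a^2+b^2+y^2$ and $\tau=y+r(a+b)$. Up to a constant, their potential is
\begin{equation}
\begin{aligned}
V={}&L_0R+L_1R^2+L_2(a^4+b^4+y^4)-L_3aby\\
&+B_1\tau+B_2[ab+ry(a+b)]\\
&+B_3[y^3+r(a^3+b^3)]+B_4R\tau\\
&+B_5[y^2+r^2(a^2+b^2)]+B_7\tau^2 .
\end{aligned}
\label{VHRZ}
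\end{equation}
Table~\ref{tab} gives the coefficients, converted from their couplings as tabulated.

\begin{table}[t]
\caption{Coefficients of (\ref{VHRZ}) in $10^9\,\mathrm{MeV}^4$. The first row expresses each through the NDA couplings of Ref.~\cite{HRZ}, with $\bar b_{56}=\bar b_5+\bar b_6$.}
\label{tab}
\begin{ruledtabular}
\footnotesize
\begin{tabular}{cccccc}
&$L_0$&$L_1$&$L_2$&$L_3$&$B_1$\\ \hline
&$2.828\bar m^2$&$0.707\bar\lambda_1$&$0.707\bar\lambda_2$&$2.828\bar c$&$0.9198\bar b_1$\\
Set 1&$-0.368$&$-0.042$&$0.233$&$0.933$&$-4.047$\\
Set 2&$0.141$&$0.028$&$0.113$&$0.764$&$-1.472$\\ \hline
&$B_2$&$B_3$&$B_4$&$B_5$&$B_7$\\ \hline
&$0.9198\bar b_2$&$0.230\bar b_3$&$0.230\bar b_4$&$0.0374\bar b_{56}$&$0.0748\bar b_7$\\
Set 1&$0.175$&$-0.966$&$0.575$&$1.758$&$0.105$\\
Set 2&$-0.129$&$-0.041$&$0.021$&$0.344$&$-0.292$
\end{tabular}
\end{ruledtabular}
\end{table}

The force on the strange field is
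\begin{equation}
\begin{aligned}
-\partial_yV={}&-B_1-2(L_0+B_5+B_7)y\\
&-3(B_3+B_4)y^2-4(L_1+L_2)y^3\\
&-(4L_1y+B_4)(a^2+b^2)+L_3ab\\
&-r(a+b)(B_2+2B_7+2B_4y).
\end{aligned}
\end{equation}
In both sets $0\le4L_1y+B_4\le L_3$. Since $a^2+b^2-ab\le1$, the third line is at least $-(4L_1y+B_4)$. The force is therefore at least $3.44-2.91y$ for Set~1 and $1.45-0.51y-0.51y^3$ for Set~2. On $[0,1]$ both are at least
\begin{equation}
F(y)=1.27-0.33y-0.51y^3 .
\end{equation}

For $b>y$ we also need the analog of (\ref{swap}). With $s=b+y$,
\begin{equation}
\begin{aligned}
&\frac{V(a,b,y)-V(a,y,b)}{(1-r)(b-y)}=-B_1+(B_2-2rB_7)a-B_4R\\
&\qquad-B_3(b^2+by+y^2)-(1+r)(B_5+B_7)s .
\end{aligned}
\end{equation}
The right side is at least $3.63-1.94s+0.39s^2\ge1.31$ for Set~1 and $1.34-0.06s$ for Set~2. After multiplication by $1-r$, each is at least $1.27-0.165s$ for $0\le s\le2$. That in turn is at least the mean of $F$ over $[y,b]$. So for either ordering of $b$ and $y$, the left side of (\ref{condA}) is at least
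\begin{equation}
\int_y^1\!F\ge(1-y)(0.97-0.30y-0.13y^2-0.13y^3)>0 .
\end{equation}

We take the benchmark values $M_v=330$~MeV and $G_0=G_1=0$, and choose $\bar\mu=390$~MeV. Then (\ref{condB}) holds for $\mu_B\le940$~MeV, its left side being at most $387$~MeV. Now $M_s=94+326.6y$. Proceeding as before, the right side of (\ref{condA}) either vanishes or is at most
\begin{equation}
(1-y)(0.82+0.20y-0.83y^2-0.40y^3).
\end{equation}
The difference divided by $1-y$ is at least $0.15-0.50y+0.70y^2$, which is positive. Thus in both benchmarks no strangelet that is stable against neutron emission can be the ground state, at any $A$.

\section{Discussion}

The preference for $ud$QM over SQM does not depend on how the single-trace potential is continued away from the vacuum. HRZ also found that $ud$QM lies below nuclei, and this part of their result cannot be extended in the same way. To see why, take $\lambda_1=G_0=G_1=0$ and a potential that vanishes only in the vacuum.

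First add to $U$ a smooth term that vanishes near and above $x=v$, and that is at least the pressure of a free quark gas with mass $2gx+m_u$ and chemical potential $320$~MeV. Then $\rho\ge(320~\mathrm{MeV})\,n$, and so $\varepsilon\ge960$~MeV in every state. Alternatively, lower $U$ on a small interval $[0,\eta)$ until $V$ first acquires a second zero. By (\ref{swap}) and (\ref{sym}) this zero has $x_u=x_d<\eta$. A dilute neutral $ud$ gas there has $\varepsilon$ below $3(2g\eta+m_u)$, which is far less than $930$~MeV. Neither change affects the vacuum or the meson masses. Absolute stability is therefore a question about the shape of $U$, and we give no new estimate of it or of the minimum stable $A$.

Our results also identify what a model must contain in order to produce stable SQM. One possibility is much stronger flavor mixing. The stable solutions of Ref.~\cite{CMF} are of this kind, since their strange quark mass is generated mainly by the nonstrange condensate. Another is a confining mechanism outside (\ref{model})~\cite{DDP}, or surface effects beyond the local Fermi gas~\cite{YHT}. Shell effects in small droplets and meson condensates are also outside our treatment.

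A further possibility is color-flavor locking, for which (\ref{gap2}) gives a rough estimate but no proof. For $\lambda_1\ge0$, a state with $y\le0.2$, which has a light strange quark as in the bag model, has $\Omega\ge0.8\times10^9\,\mathrm{MeV}^4$. A condensation energy $3\Delta^2\mu^2/\pi^2$~\cite{ARRW} at $\mu=310$~MeV makes up this deficit only if $\Delta\gtrsim165$~MeV. Unless one of these effects is large, searches for stable quark matter should be aimed at $ud$QM.

\end{document}
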